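\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}

\begin{document}

\title{Light Spanners Without Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{lightness} of a spanner is its weight divided by the weight of a minimum spanning tree. Elkin, Neiman and Solomon proved that every weighted graph on $n$ vertices has a $(2k-1)(1+\eps)$-spanner with $O(n^{1+1/k})$ edges and lightness $O_\eps(kn^{1/k}/\log k)$. Longer arguments have since removed the factor $k/\log k$.

We give a short, self-contained proof that the greedy spanner has lightness at most $1+24n^{1/k}/\eps$ for every $\eps>0$. This implies their theorem for all values of the parameters, and matches the best known bound. The proof is a single double count, which treats edges of all weights at once.
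\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph on $n$ vertices with positive edge weights $w$. A subgraph $H=(V,E')$ is a \emph{$t$-spanner} of $G$ if $d_H(u,v)\le t\cdot d_G(u,v)$ for every two vertices $u,v$. One would like to keep the \emph{stretch} $t$ small, together with the number of edges of $H$ and its \emph{lightness} $w(H)/w(MST(G))$.

For the number of edges there is a textbook argument. The greedy $(2k-1)$-spanner of \cite{ADDJS93} has no cycle with at most $2k$ edges, so the $k$-edge paths leaving a vertex end at distinct vertices, and this limits the spanner to $O(n^{1+1/k})$ edges.

Lightness has taken more effort. For stretch $(2k-1)(1+\eps)$, Chandra et al.\ \cite{CDNS92} obtained lightness $O_\eps(kn^{1/k})$. The main theorem of Elkin, Neiman and Solomon \cite{ENS15} gives, for the same stretch, $O(n^{1+1/k})$ edges and lightness
\begin{equation}\label{eq:ens}
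O\Big(n^{1/k}\cdot\Big(1+\frac{k}{\eps^{1+1/k}\log k}\Big)\Big)~.
\end{equation}
Chechik and Wulff-Nilsen \cite{CW18} reached $O_\eps(n^{1/k})$, and Le and Solomon \cite{LS23} reached $O(n^{1/k}/\eps)$ for $\eps<1$, both by hierarchical clustering. Bodwin \cite{Bod25} reproved the last bound by counting paths; his is the simplest earlier proof of it that we know. The purpose of this paper is to give a proof that is simpler than those of both \cite{ENS15} and \cite{Bod25}.

\begin{theorem}\label{thm:main}
For every connected weighted graph $G$ on $n$ vertices, integer $k\ge1$ and real $\eps>0$, the greedy $(2k-1)(1+\eps)$-spanner of $G$ has $O(n^{1+1/k})$ edges and lightness at most $1+24n^{1/k}/\eps$.
\end{theorem}

Since $1/\eps\le 1+1/\eps^{1+1/k}$ and $\log k\le k$, this implies \eqref{eq:ens} for small and large $\eps$ alike. Taking $k=\lceil\log n\rceil$ and $\eps$ large also recovers the tradeoff of \cite{BFN16,FS20}, namely stretch $O((\log n)/\rho)$ with lightness $1+\rho$, for $0<\rho<1$. Our contribution is the proof, and we do not claim a new asymptotic bound.

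\subsection{Proof Overview}

We unroll the minimum spanning tree into a circle, and view the other spanner edges as chords. A traveler moves around the circle while a clock counts down to zero. The traveler may jump along a chord $e$ only while the clock is between $\delta w(e)$ and $2\delta w(e)$, where $\delta=\Theta(\eps k)$.

This rule serves two purposes. First, when two routes split at a chord $e$, the time that remains is too short for them to meet again, as that would close a cycle that the greedy algorithm forbids. So at most $n$ routes with $k$ jumps have a given start. Second, each chord is open for a time proportional to its weight, so the weight of the spanner is measured by the total time for which chords are open. We show that whenever a chord is open, it contributes substantially to some count of routes that is still small. Such contributions cannot be too frequent, and this bounds the weight.

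\subsection{Related Work}

Several of our ingredients come from earlier work. Laying the vertices out along a tour of the tree is standard in this area \cite{CDNS92,ENS15}. Weighted girth was introduced in \cite{ENS15}, as was the idea of counting an edge with multiplicity proportional to its weight. That paper splits the edges into scales, and for each scale builds a graph of high girth out of intervals, representatives and matchings.

The closest proof to ours is Bodwin's \cite{Bod25}. From it we take the plan of counting walks that have $k$ chords, roughly sorted by weight, and that may travel $\Theta(\eps kw)$ along the tour when using chords of weight $w$. Our Lemma~\ref{lem:few} is the counterpart of his dispersion lemma. His proof first reduces to a graph on $O(n)$ vertices with a unit-weight spanning cycle, and groups the chords into buckets by weight. It then bounds the number of walks from below in three stages: a protocol of swapping hikers, repeated edge deletion, and random sampling. Here the clock replaces the buckets, and the weights are never rescaled or rounded. The three stages are replaced by one charging step, Lemma~\ref{lem:charge}.

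The charging step uses thresholds that grow like $n^{j/k}$, a familiar device in ball-growing arguments. In particular, Popova and Tzalik \cite{PT26} use such thresholds in a similar way to count the edges of the unweighted parallel greedy spanner.

\section{Preliminaries}

Weights are arbitrary positive reals, $n\ge2$, and $[k]=\{1,\dots,k\}$. Following \cite{ENS15}, a graph has \emph{weighted girth greater than $g$} if each of its cycles $D$ satisfies $w(D)>g\cdot\max_{e\in D}w(e)$. The classical Moore bound below is needed only for the number of edges.

\begin{lemma}\label{lem:moore}
An $n$-vertex graph with no cycle of at most $2k$ edges has at most $n^{1+1/k}+n$ edges.
\end{lemma}
\begin{proof}
Otherwise, repeatedly deleting vertices of degree at most $n^{1/k}+1$ leaves a nonempty subgraph. In it, more than $n$ paths with $k$ edges leave any vertex. Two of these have the same end, and their union contains a cycle of at most $2k$ edges.
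\end{proof}

\subsection{Greedy Algorithm}

The greedy algorithm with parameter $t\ge1$ starts from $H=(V,\emptyset)$ and scans the edges of $G$ from lightest to heaviest. It inserts $e=\{u,v\}$ if $d_H(u,v)>t\cdot w(e)$ at that moment.

\begin{observation}[\cite{ADDJS93,ENS15}]\label{ob:greedy}
The output $H$ is a $t$-spanner, contains a minimum spanning tree of $G$, and has weighted girth greater than $t+1$.
\end{observation}
\begin{proof}
Every edge of $G$, and hence every path, is stretched by at most $t$. An edge whose endpoints are not connected by earlier edges is always inserted, and these edges form Kruskal's minimum spanning tree. Finally, the last edge $e$ inserted on a cycle of $H$ is a heaviest edge of that cycle, and its insertion shows that the rest of the cycle weighs more than $t\cdot w(e)$.
\end{proof}

\section{Proof of Main Result}

The weight bound comes from the following statement about weighted girth.

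\begin{theorem}\label{thm:tech}
Let $k\ge1$ be an integer and $\delta>0$. If $H$ is an $n$-vertex graph of weighted girth greater than $2k+4\delta$, and $Z$ is a spanning tree of $H$, then
\[
w(H)-w(Z)\le \frac{6k\,n^{1/k}}{\delta}\cdot w(Z)~.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=(2k-1)(1+\eps)$ and $\delta=\eps(2k-1)/4$, so that $t+1=2k+4\delta$ and $\delta\ge\eps k/4$. By Observation~\ref{ob:greedy}, Theorem~\ref{thm:tech} applies to the greedy $t$-spanner $H$ and a minimum spanning tree $Z$ of $G$, and gives lightness at most $1+24n^{1/k}/\eps$. Every cycle of $H$ has more than $t+1>2k$ edges, so Lemma~\ref{lem:moore} bounds the size.\footnote{Applying Lemma~\ref{lem:moore} with $\lfloor\lceil t\rceil/2\rfloor$ in place of $k$ gives the sharper size bound noted in \cite{ENS15} for large $\eps$.}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tech}}

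\paragraph{Construction of the Circle:}
Call the edges of $H$ outside $Z$ \emph{chords}. Take a closed tour of $Z$ that traverses each edge twice, and regard it as a circle of length $2w(Z)$, oriented clockwise. At one visit to each vertex $v$, insert an extra arc of length $w(Z)/n$. Inside this arc mark distinct points, one for each chord incident to $v$. We call these points \emph{ports}, and call $v$ their \emph{owner}.

The result is a circle $C=\R/L\mathbb{Z}$ of length $L=3w(Z)$. Each chord now joins two ports, and each port $x$ lies on exactly one chord, whose other port we denote by $\bar x$. An arc between two ports is at least as long as the path in $Z$ between their owners.

\begin{observation}\label{ob:long}
Consider a walk made of arcs of $C$ and at most $2k$ chord crossings, whose two ends are ports with the same owner. If it crosses some chord $e$ exactly once, then its arcs have total length greater than $4\delta w(e)$.
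\end{observation}
\begin{proof}
Replacing the arcs by paths in $Z$ gives a closed walk in $H$ that uses $e$ exactly once, and so contains a cycle through $e$. Let $W\ge w(e)$ be the largest weight on this cycle. The cycle weighs more than $(2k+4\delta)W$ and its chords weigh at most $2kW$, so its tree edges weigh more than $4\delta W$.
\end{proof}

\paragraph{Routes:}
A chord $e$ is \emph{open} at time $r$ if
\[
\delta w(e)\le r\le 2\delta w(e)~.
\]
For a port $x$ and a real $r>0$, a \emph{route from $(x,r)$} starts at $x$ at time $r$, and moves clockwise at unit speed while time runs \emph{down} to $0$. Whenever it arrives along the circle at a port $y$ whose chord is open, it may either pass on or \emph{jump} to $\bar y$. A jump takes no time. Thus a route begins with an arc, every jump is followed by an arc, and what remains of a route after a pass or a jump is again a route.

Our first goal is to show that there are few routes. We begin by ruling out repeated use of a chord.

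\begin{proposition}\label{prop:once}
Let $x$ be a port of a chord $e$ that is open at time $r$. Then no route from $(x,r)$ with at most $k$ jumps uses $e$.
\end{proposition}
\begin{proof}
We use induction on the number of jumps, for all $x$ and $r$ together. Suppose the route uses $e$, and let $Q$ be its part before the first jump along $e$. Then $Q$ leads from $x$ to $x$ or $\bar x$. The chord $e$ is open throughout $Q$, so the arcs of $Q$ have total length at most $\delta w(e)$.

If $Q$ has no jumps, then it ends at $\bar x$ or goes around the whole circle. Either way it contains an arc from $x$ to $\bar x$, and this arc together with $e$ contradicts Observation~\ref{ob:long}.

Otherwise, let $f\ne e$ be the first chord of $Q$. By induction, the rest of the route does not use $f$ again. Since $f$ and $e$ are open at a common time, $\delta w(e)\le 2\delta w(f)$. So $Q$, followed by $e$ if it ends at $\bar x$, is a closed walk with at most $k$ chord crossings that crosses $f$ exactly once, and whose arcs have total length at most $2\delta w(f)$. This also contradicts Observation~\ref{ob:long}.
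\end{proof}

Let $N_j(x,r)$ be the number of routes from $(x,r)$ with exactly $j$ jumps. Note that $N_0(x,r)=1$.

\begin{lemma}\label{lem:few}
$N_k(x,r)\le n$ for every port $x$ and time $r$.
\end{lemma}
\begin{proof}
Take two distinct routes from $(x,r)$, with $k$ jumps each. They agree until they arrive at some port $y$ at some time $s$, where one jumps along a chord $e$ and the other passes on. Their remainders are routes from $(\bar y,s)$ and $(y,s)$, so by Proposition~\ref{prop:once} neither remainder uses $e$.

Cut each remainder at the last port it visits, and join the two pieces by $e$. The resulting walk has at most $2k$ chord crossings, crosses $e$ exactly once, and its arcs have total length at most $2s\le4\delta w(e)$. By Observation~\ref{ob:long}, its ends have different owners. Hence the map that sends a route to the owner of its last port is injective.
\end{proof}

\paragraph{Charging:}
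Let $q=\lfloor n^{1/k}\rfloor+1$, so that $q^k>n$ and $q\le 2n^{1/k}$. For $j\in[k]$, call a pair $(x,r)$ \emph{$j$-critical} if the chord at $x$ is open at time $r$, and
\[
N_j(x,r)<q^j\qquad\text{while}\qquad N_{j-1}(\bar x,r)\ge q^{j-1}~.
\]
We charge such a pair to the point $x+r\in C$, where the route from $(x,r)$ with no jumps ends.

\begin{lemma}\label{lem:charge}
\textup{(a)} If a chord is open at time $r$, then $(x,r)$ is $j$-critical for one of its ports $x$ and some $j\in[k]$.

\noindent\textup{(b)} For each $j\in[k]$, at most $q$ of the $j$-critical pairs are charged to any one point of $C$.
\end{lemma}
\begin{proof}
(a) Take the least $j$ for which some port $x$ of the chord has $N_j(x,r)<q^j$. Then $j\le k$ by Lemma~\ref{lem:few}, and $j\ge1$ because $N_0=1$. By minimality, $N_{j-1}(\bar x,r)\ge q^{j-1}$.

(b) Suppose that $q+1$ distinct $j$-critical pairs $(x_0,r_0),\dots,(x_q,r_q)$ have the same value of $x_i+r_i$. Their times are then distinct, say $r_0>r_1>\dots>r_q$. For each $i\in[q]$, a route from $(x_0,r_0)$ can follow the circle until time $r_i$, at which it arrives at $x_i$. It can then jump to $\bar x_i$, and finish with $j-1$ more jumps in at least $q^{j-1}$ ways. Different values of $i$ give different times for the first jump. So $N_j(x_0,r_0)\ge q\cdot q^{j-1}$, contradicting that $(x_0,r_0)$ is $j$-critical.
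\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Let $A_{x,j}$ be the set of times $r$ at which $(x,r)$ is $j$-critical, and let $|A_{x,j}|$ be its total length.\footnote{This set is a finite union of intervals. Indeed, for bounded $r$ there are finitely many possible sequences of arcs and jumps from $x$ up to a last jump, and each is legal for an interval of values of $r$. So every $N_j(x,\cdot)$ is a step function.} Each chord $e$ is open during an interval of length $\delta w(e)$. Using part (a) and then part (b) of Lemma~\ref{lem:charge},
\[
\delta\cdot\big(w(H)-w(Z)\big)~\le~\sum_{x,j}|A_{x,j}|
~=~\int_C\,\sum_{x,j}\#\{r\in A_{x,j}: x+r=\theta\}\,d\theta~\le~kqL~.
\]
The theorem follows, since $qL\le 6n^{1/k}\cdot w(Z)$.
\end{proof}

\section{Remarks on Weighted Girth}

Theorem~\ref{thm:tech} deteriorates as the weighted girth approaches $2k$, and some loss of this kind is necessary. For instance, Bodwin and Flics \cite{BF25} construct graphs of weighted girth greater than $4$ and lightness $\Omega(n^{2/3})$. Our argument does not determine the right dependence on $\delta$, nor does it settle the conjecture of \cite{ENS15} that, for a given integer weighted girth, an unweighted graph maximizes the lightness.

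Like \cite{Bod25}, we count walks directly and do not reduce to unweighted graphs of high girth. The proofs in \cite{ENS15,LS23} do make such a reduction, so their bounds would improve automatically if Erd\H{o}s' girth conjecture failed. It would be interesting to have a proof as short as the one above with this additional feature.

\end{document}
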